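\documentclass[reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\E}{\mathbf{E}}
\newcommand{\fB}{f_{\rm Bass}}

\title[Compartmental limit of discrete Bass models]
{A short proof of the compartmental limit of discrete Bass models}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{MSC[2020] Primary: 91D30, Secondary: 60J27, 92D25}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Fibich, Golan, and Schochet that the
discrete Bass model on a network of $M$ nodes, divided into $K$ homogeneous
groups, stays within $O(1/M)$ of its compartmental limit, uniformly in time.
The proof keeps $M$ fixed. We substitute the compartmental solution into the
master equations, and show by one finite induction that the error for a set of
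$n$ nodes is at most an affine function of~$n$, divided by $M-1$. The only
analytic tool in this estimate is the solution formula for $y'+cy=h$.

All constants are explicit. On a homogeneous complete network the error is at
most $(q/p)^2/(M-1)$. On a circle, the same induction improves the known
exponential rate to a factorial one. We also show that heterogeneity in the
external and internal influences experienced by the groups slows down the
compartmental diffusion, with no assumption on how the two are related.
\end{abstract}

\maketitle

\section{Introduction}

New products, like diseases and rumors, spread through a population by way of
many random individual events, yet their spread is usually forecast with a
deterministic equation. The standard one in marketing is due to
Bass~\cite{Bass}. It says that the fraction $f$ of adopters obeys
\begin{equation}\label{eq:Bass}
f'(t)=(1-f)(p+qf),\qquad f(0)=0,
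\end{equation}
where $p$ measures external influences, such as advertising, and $q$ measures
internal influences by earlier adopters. This is a \emph{compartmental model}:
it records how many people have adopted, and nothing else. A \emph{discrete Bass
model} follows each of $M$ individuals on a social network. One would like to
know how far apart the two descriptions are.

Niu~\cite{Niu} showed that on a homogeneous complete network the discrete model
tends to~\eqref{eq:Bass} as $M\to\infty$, and Fibich and Gibori~\cite{FG10}
computed the corresponding limit for the circle. Rates of convergence were found
by Fibich, Golan, and Schochet~\cite{FGS}. They proved that, \emph{uniformly for
$0\le t<\infty$}, the error is $O(1/M)$ on a network made of $K$ homogeneous
groups, which includes the complete network, and is exponentially small on the
circle. Their proof reduces the master equations by symmetry, extends them to an
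infinite system, and compares this system with an infinite limit system by a
contraction estimate in an exponentially weighted sequence space.

The same authors later found a simpler proof of convergence~\cite{FGSmono}, for
the complete network, the circle, and two groups. It establishes monotonicity
in~$M$ by a ``top-down'' induction on the number of nodes in a set, and then
passes to the infinite system by dominated convergence. That argument does not
give a rate.

In this paper we prove the full results of~\cite{FGS} \emph{without an infinite
system and without passing to a limit}. We take the product ansatz
from~\cite{FGS} and the top-down order of induction from~\cite{FGSmono}. The new
ingredient is the induction hypothesis: an error bound that is \emph{affine in
the number of nodes and independent of time} reproduces itself from one level of
the master equations to the next.

The paper contains:
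\begin{enumerate}
\item A short proof of the $O(1/M)$ theorem for $K$ groups, with an explicit
constant (Theorem~\ref{thm:groups}). This is the main result. Its proof uses
only the two elementary lemmas of Section~\ref{sec:model}.
\item A sharper, one-sided bound for the complete network
(Theorem~\ref{thm:complete}), and a factorial rate for the circle
(Theorem~\ref{thm:circle}), by the same induction.
\item A proof that mild heterogeneity always slows down the compartmental
diffusion (Theorem~\ref{thm:het}). This answers a question
from~\cite[Section~6]{FGS}.
\end{enumerate}

\section{Discrete Bass model}\label{sec:model}

There are $M\ge2$ nodes. Let $X_j(t)=1$ if node $j$ has adopted by time~$t$, and
$X_j(t)=0$ otherwise. The vector $(X_1,\dots,X_M)$ is a continuous-time Markov
chain that starts at $(0,\dots,0)$. Adoption is permanent, and a nonadopter $j$
adopts at the rate
\begin{equation}\label{eq:rate}
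\pi_j+\sum_{i\ne j}w_{i,j}X_i(t),
\end{equation}
where $\pi_j>0$ is the external influence on $j$, and $w_{i,j}\ge0$ is the
influence of $i$ on~$j$. For a nonempty set $A$ of nodes, let $[S_A](t)$ be the
probability that no node of $A$ has adopted by time~$t$. The expected fraction
of adopters is then
\begin{equation}\label{eq:fdisc}
f_{\rm discrete}=\frac1M\sum_{j=1}^M\bigl(1-[S_{\{j\}}]\bigr).
\end{equation}
We write
\[
P_A:=\sum_{j\in A}\pi_j,\qquad
w_{i,A}:=\sum_{j\in A}w_{i,j}\quad(i\notin A),\qquad
W_A:=\sum_{i\notin A}w_{i,A}.
\]
The following \emph{master equations} are from~\cite{FG23}. We include their
derivation.

\begin{lemma}\label{lem:master}
For every nonempty set $A$ of nodes,
\begin{equation}\label{eq:master}
[S_A]'+(P_A+W_A)[S_A]=\sum_{i\notin A}w_{i,A}[S_{A\cup\{i\}}],
\qquad [S_A](0)=1.
\end{equation}
\end{lemma}

\begin{proof}
The indicator $Z_A:=\prod_{j\in A}(1-X_j)$ has mean $[S_A]$. It can only jump
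from $1$ to $0$, and by~\eqref{eq:rate} it does so at the rate
$P_A+\sum_{i\notin A}w_{i,A}X_i$. Hence
$[S_A]'=-P_A[S_A]-\sum_{i\notin A}w_{i,A}\E[Z_AX_i]$. Now substitute
$Z_AX_i=Z_A-Z_{A\cup\{i\}}$.
\end{proof}

All our error estimates come from the following calculus fact.

\begin{lemma}\label{lem:ode}
Let $y'+cy=h$ on $[0,\infty)$ and $y(0)=0$, where $c>0$ is constant and $h$ is
continuous. If $|h|\le cB$ for a constant $B$, then $|y|\le B$. If $h\ge0$, then
$y\ge0$.
\end{lemma}

\begin{proof}
Both claims follow from $y(t)=\int_0^te^{-c(t-s)}h(s)\,ds$.
\end{proof}

\section{Homogeneous complete network}\label{sec:complete}

We first show the argument in its simplest setting, $\pi_j=p$ and
$w_{i,j}=\frac{q}{M-1}$. The solution of~\eqref{eq:Bass} is
\[
\fB(t;p,q)=\frac{1-e^{-(p+q)t}}{1+\frac qp e^{-(p+q)t}}\in[0,1).
\]
The next theorem implies \cite[Theorems~1 and~2]{FGS}.

\begin{theorem}\label{thm:complete}
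Let $p,q>0$ and $M\ge2$. Then
\[
0\le \fB(t;p,q)-f^{\rm complete}_{\rm discrete}(t;p,q,M)\le\frac{(q/p)^2}{M-1},
\qquad t\ge0.
\]
\end{theorem}

\begin{proof}
Put $\kappa:=q/p$ and $\delta:=\kappa/(M-1)$. By symmetry, $[S_A]=:[S^n]$
depends only on $n=|A|$. Also $P_A=np$ and $W_A=W_n:=nq\frac{M-n}{M-1}\le\kappa np$.
The function $u:=1-\fB$ satisfies $(u^n)'=-npu^n-nq(u^n-u^{n+1})$. Subtracting
this from~\eqref{eq:master}, we find that $y_n:=[S^n]-u^n$ satisfies
\begin{equation}\label{eq:err-complete}
y_n'+(np+W_n)y_n=W_ny_{n+1}+np\,\delta(n-1)\,u^n(1-u),\qquad y_n(0)=0,
\end{equation}
where the term $W_ny_{n+1}$ is absent for $n=M$, since $W_M=0$.

We claim that $0\le y_n\le B_n:=\delta(n-1+\kappa)$ for $n=M,M-1,\dots,1$.
Suppose that $n=M$, or that the claim holds for $n+1$. Then the right-hand side
of~\eqref{eq:err-complete} is nonnegative, and is at most
\[
W_n(B_n+\delta)+np\,\delta(n-1)\le W_nB_n+np\,\delta(\kappa+n-1)=(np+W_n)B_n.
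\]
Lemma~\ref{lem:ode} gives the claim for $n$. The theorem is the case $n=1$.
\end{proof}

\begin{remark}
The order $1/M$ cannot be improved. Since every $y_n\ge0$,
equation~\eqref{eq:err-complete} gives
$y_2'+2(p+q)y_2\ge\frac{2q}{M-1}u^2(1-u)$ and $y_1'+(p+q)y_1=qy_2$. Integrating
these in turn bounds $(M-1)y_1(t)$ from below, for each $t>0$, by a positive
number that does not depend on~$M$.
\end{remark}

\section{Homogeneous circle}\label{sec:circle}

Now let $\pi_j=p$, let $w_{i,j}=q/2$ if $i\equiv j\pm1\pmod M$, and let
$w_{i,j}=0$ otherwise. The limit found in~\cite{FG10} is
\[
f_{\rm 1D}(t;p,q):=1-e^{-(p+q)t+\frac qp(1-e^{-pt})}.
\]

\begin{theorem}\label{thm:circle}
Let $p,q>0$ and $M\ge3$. Then
\begin{equation}\label{eq:circle}
0\le f_{\rm 1D}(t;p,q)-f^{\rm circle}_{\rm discrete}(t;p,q,M)
\le\prod_{m=1}^{M-1}\frac{q}{mp+q},\qquad t\ge0.
\end{equation}
\end{theorem}

\begin{proof}
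Let $[S^n]$ be the common value of $[S_A]$ over all arcs $A$ of $n$ nodes. If
$n<M$, exactly two edges enter the arc, and adding the source of either one
gives an arc of $n+1$ nodes. So~\eqref{eq:master} yields
\[
[S^n]'+(np+q)[S^n]=q[S^{n+1}]\quad(n<M),\qquad [S^M]=e^{-Mpt}.
\]
As in~\cite{FG10}, let $v_n:=e^{-(np+q)t+\frac qp(1-e^{-pt})}$. Then
$v_n'+(np+q)v_n=qv_{n+1}$, and $0\le v_n\le e^{-npt}$ because $1-e^{-pt}\le pt$.
Thus $y_n:=[S^n]-v_n$ satisfies $0\le y_M\le1$, and
\[
y_n'+(np+q)y_n=qy_{n+1},\qquad y_n(0)=0,\qquad n<M.
\]
Applying Lemma~\ref{lem:ode} for $n=M-1,\dots,1$ gives
\begin{equation}\label{eq:circle-n}
0\le y_n\le\prod_{m=n}^{M-1}\frac q{mp+q}.
\end{equation}
The theorem is the case $n=1$.
\end{proof}

The product in~\eqref{eq:circle} is at most $(1+p/q)^{-(M-1)}$. This gives the
rate $O(e^{-\epsilon M})$ for $0<\epsilon<\ln(1+p/q)$ of
\cite[Theorem~5]{FGS}. The product is also at most $(q/p)^{M-1}/(M-1)!$, so the
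convergence is in fact faster than any exponential.

\section{Heterogeneous network with $K$ homogeneous groups}\label{sec:groups}

\subsection{Description of the model}

The nodes are divided into $K$ groups of sizes $M_1,\dots,M_K$, and $k(j)$
denotes the group of node~$j$. Given $p_k>0$ and $q_{m,k}\ge0$, the discrete
model is~\eqref{eq:rate} with
\[
\pi_j=p_{k(j)},\qquad w_{i,j}=\frac{q_{k(i),k(j)}}{M-1}.
\]
Let $a_1,\dots,a_K>0$ be the limiting proportions of the groups, so that
$\sum_ka_k=1$. The compartmental model is
\begin{equation}\label{eq:Bass-het}
f_k'=(a_k-f_k)\Bigl(p_k+\sum_{m=1}^Kq_{m,k}f_m\Bigr),\qquad f_k(0)=0,
\qquad k=1,\dots,K,
\end{equation}
and its fraction of adopters is $f^{\rm heter}_{\rm Bass}:=\sum_kf_k$. The
vector field in~\eqref{eq:Bass-het} is smooth, and never points out of the box
$\prod_k[0,a_k]$. Hence the solution exists for all $t\ge0$, and
$0\le f_k\le a_k$.

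\subsection{Convergence and rate of convergence}

The error is controlled by the two numbers
\[
\kappa:=\max_{m,k}\frac{q_{m,k}}{p_k},\qquad D:=\sum_{k=1}^K|M_k-a_kM|.
\]
The last sentence of the following theorem is \cite[Theorem~6]{FGS}.

\begin{theorem}\label{thm:groups}
For every $M\ge2$,
\begin{equation}\label{eq:main}
\sup_{t\ge0}\,\bigl|f^{\rm heter}_{\rm discrete}(t)-f^{\rm heter}_{\rm Bass}(t)\bigr|
\le\frac{(1+\kappa)(1+\kappa+D)}{M-1}.
\end{equation}
In particular, if $\frac{M_k}M-a_k=O(\frac1M)$ for all $k$, that is, if
$D=O(1)$, then $f^{\rm heter}_{\rm discrete}$ converges to
$f^{\rm heter}_{\rm Bass}$ uniformly in~$t$, at the rate $O(\frac1M)$.
\end{theorem}

\begin{proof}
For a node $j$ and a nonempty set $A$ of nodes, let
\[
u_j:=1-\frac{f_{k(j)}}{a_{k(j)}}\in[0,1],\qquad
u_A:=\prod_{j\in A}u_j,\qquad y_A:=[S_A]-u_A.
\]
Put $\delta:=\kappa/(M-1)$. We will show that for all $t\ge0$,
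\begin{equation}\label{eq:claim}
|y_A(t)|\le B_n:=\delta\,(n+1+D+\kappa),\qquad n=|A|.
\end{equation}

\emph{The error equation.} By~\eqref{eq:Bass-het},
$u_j'=-\bigl(\pi_j+\sum_mq_{m,k(j)}f_m\bigr)u_j$. We differentiate $u_A$ by the
product rule, subtract the result from~\eqref{eq:master}, and use
$u_{A\cup\{i\}}=u_Au_i$. This gives
\begin{equation}\label{eq:err}
y_A'+(P_A+W_A)y_A=\sum_{i\notin A}w_{i,A}\,y_{A\cup\{i\}}+u_A\sum_{j\in A}r_{j,A},
\qquad y_A(0)=0,
\end{equation}
where $r_{j,A}:=\sum_mq_{m,k(j)}f_m-\sum_{i\notin A}w_{i,j}(1-u_i)$. If $A$ has
$n_m$ nodes in group~$m$, then $M_m-n_m$ nodes of that group lie outside $A$,
and so
\[
r_{j,A}=\sum_{m=1}^K\frac{q_{m,k(j)}}{M-1}\cdot\frac{f_m}{a_m}\cdot
\bigl(n_m-a_m+(a_mM-M_m)\bigr).
\]
The first factor lies in $[0,\delta\pi_j]$ and the second in $[0,1]$. Since
$\sum_mn_m=n$ and $\sum_ma_m=1$, it follows that
$|r_{j,A}|\le\delta\pi_j(n+1+D)$.

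\emph{The induction.} We prove~\eqref{eq:claim} for $n=M,M-1,\dots,1$. Suppose
that $n=M$, so that the first sum in~\eqref{eq:err} is empty, or
that~\eqref{eq:claim} holds for all sets of $n+1$ nodes. Since
$w_{i,j}\le\delta\pi_j$ and at most $M-1$ nodes lie outside $A$, we have
$W_A\le\kappa P_A$. Therefore the right-hand side of~\eqref{eq:err} is bounded
in absolute value by
\[
W_A(B_n+\delta)+\delta P_A(n+1+D)
\le W_AB_n+\delta P_A(\kappa+n+1+D)=(P_A+W_A)B_n.
\]
Lemma~\ref{lem:ode} now gives $|y_A|\le B_n$.

\emph{Conclusion.} By~\eqref{eq:fdisc},
\[
f^{\rm heter}_{\rm discrete}-f^{\rm heter}_{\rm Bass}
=\sum_{k=1}^K\Bigl(\frac{M_k}M-a_k\Bigr)\frac{f_k}{a_k}
-\frac1M\sum_{j=1}^My_{\{j\}}.
\]
In absolute value this is at most
$\frac DM+B_1\le\frac{D+\kappa(2+D+\kappa)}{M-1}$, which implies~\eqref{eq:main}.
\end{proof}

\begin{remark}
The refinements stated in~\cite{FGS} follow as well. If
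$\frac{M_k}M-a_k=O(M^{-r})$, then $D=O(M^{1-r})$, and~\eqref{eq:main} gives the
rate $O(M^{-\min(1,r)})$. Since $ne^{-\epsilon n}$ is bounded,
\eqref{eq:claim} gives, when $D=O(1)$, the weighted estimate
$\sup_{A,t}e^{-\epsilon|A|}|y_A(t)|=O(1/M)$ of \cite[Theorems~3 and~7]{FGS}, now
for every $\epsilon>0$. On the circle, \eqref{eq:circle-n} gives
$\sup_{n,t}e^{-\epsilon n}|y_n(t)|\le e^{-\epsilon M}$ for
$0<\epsilon\le\ln(1+p/q)$.
\end{remark}

\section{Effect of heterogeneity}\label{sec:het}

The remaining theorem of~\cite{FGS} concerns the compartmental model alone, and
it too has a short proof. The heterogeneity is called \emph{mild} if
$q_{m,k}=q_k$, so that all adopters have the same influence on a given
nonadopter. Let $\bar p:=\sum_ka_kp_k$ and $\bar q:=\sum_ka_kq_k$. By
\cite[Theorem~8]{FGS}, the diffusion is then slower than in the homogeneous
model with parameters $(\bar p,\bar q)$, provided that $\{p_k\}$ and $\{q_k\}$
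are ordered in the same way. Whether this proviso is needed was left open there.

We remove it by Jensen's inequality, a familiar tool for epidemics with
heterogeneous susceptibility; see~\cite{Ball,Katriel,Novozhilov} for that
theory. Here we allow some of the $p_k$ to vanish, which does not affect the
bounds $0\le f_k\le a_k$.

\begin{theorem}\label{thm:het}
Let $q_{m,k}=q_k\ge0$, $p_k\ge0$, and $\bar p>0$. If the pairs $(p_k,q_k)$ are
not all equal, then
\[
f^{\rm heter}_{\rm Bass}(t)<\fB(t;\bar p,\bar q),\qquad 0<t<\infty.
\]
\end{theorem}

\begin{proof}
Write $f:=f^{\rm heter}_{\rm Bass}$ and $F(t):=\int_0^tf$. Integrating
\eqref{eq:Bass-het} gives $a_k-f_k=a_ke^{-p_kt-q_kF}$. By Jensen's inequality,
\begin{equation}\label{eq:Jensen}
f=1-\sum_{k=1}^Ka_ke^{-p_kt-q_kF}\le1-e^{-\bar pt-\bar qF}=:g.
\end{equation}
The function $\tau(x):=\int_0^x\frac{dz}{(1-z)(\bar p+\bar qz)}$ is strictly
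increasing on $[0,1)$, and $\tau(\fB(t;\bar p,\bar q))=t$. Since
$g'=(1-g)(\bar p+\bar qf)$ and $g(0)=0$,
\begin{equation}\label{eq:tau}
\tau(g(t))=\int_0^t\frac{\bar p+\bar qf(s)}{\bar p+\bar qg(s)}\,ds\le t.
\end{equation}
Hence $f\le g\le\fB$.

It remains to rule out equality. If $\bar q=0$, then every $q_k=0$ and the $p_k$
are not all equal, so~\eqref{eq:Jensen} is strict for $t>0$. If $\bar q>0$ and
$f(t_0)=\fB(t_0)$ for some $t_0>0$, then equality in~\eqref{eq:tau} forces $f=g$
on $[0,t_0]$. By strict convexity of the exponential,
\[
(p_k-p_m)t+(q_k-q_m)F(t)=0,\qquad 0\le t\le t_0,\quad 1\le k,m\le K.
\]
Since $F'(0)=0$, differentiating at $t=0$ gives $p_k=p_m$. Since
$f\ge\sum_ka_k(1-e^{-p_kt})>0$ for $t>0$, we have $F(t_0)>0$, and so $q_k=q_m$
as well. This contradicts the hypothesis.
\end{proof}

\section{Discussion}

Each of our convergence proofs has two steps.
\begin{enumerate}
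\item The compartmental solution is used to build an approximate solution of the
master equations of the \emph{finite} network.
\item The error is bounded one level at a time, from the whole network down to a
single node, by Lemma~\ref{lem:ode}.
\end{enumerate}
The affine bound works because the damping $P_A+W_A$ in~\eqref{eq:err} exceeds
the total coupling $W_A$ to the next level by $P_A$. This surplus absorbs both
the residual, which has order $P_An/M$, and the increment $B_{n+1}-B_n=\delta$.
Time does not enter this balance, so uniformity in $t$ needs no separate
argument. As in~\cite{FGS}, the positivity of the external influences is
essential to the method. We do not claim that the constants are optimal.

Several parts of the proof in~\cite{FGS} are no longer needed: the two infinite
systems and the construction of their solutions, the embedding and its
decoupling property, the weighted spaces, the choice of a weight that produces a
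contraction, and, for $K$ groups, the reduction to equations indexed by integer
vectors. The examples in \cite[Section~7]{FGS} show that passing from finite to
infinite systems of ODEs is a delicate matter. Our proof never makes that
passage.

Mean-field limits have also been proved for much wider classes of Markov chains,
beginning with Kurtz~\cite{Kurtz}. Armbruster's elementary moment
method~\cite{Armbruster} gives convergence on bounded time intervals.
Gast~\cite{Gast} and Allmeier and Gast~\cite{AG} obtain errors of order $1/M$ by
comparing generators, which requires estimates on the derivatives of the
limiting flow and, for long times, a stability hypothesis. Keliger and
R\'ath~\cite{KR} treat general weighted networks by a graphical construction and
a coupling with a branching structure, with constants that depend on time.
Hierarchies in which the error for $n$ particles is controlled by the error for
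$n+1$ particles are also central to Lacker's work on propagation of
chaos~\cite{Lacker}. These methods cover many models that ours does not. For the
Bass model, the sign pattern of~\eqref{eq:master} makes a single induction
sufficient.

\end{document}
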